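\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{ex}[thm]{\bf Example}
\newtheorem{ques}[thm]{\bf Question}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
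\newcommand{\hgt}{\operatorname{ht}}

\numberwithin{equation}{section}

\begin{document}
\title[A Peter-Weyl theorem]
{A Peter-Weyl theorem for modified quantized enveloping algebras of arbitrary symmetrizable type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Peter-Weyl theorem is proved for the modified quantized enveloping algebra of every symmetrizable Kac-Moody algebra. The norm of weights defines a separated filtration by two-sided ideals. Each layer is a tensor product of two sums of bounded extremal weight modules over their endomorphism algebra, and both factors are projective over this algebra. We also obtain a character formula for these modules, valid for every integral weight, and a Littlewood-Richardson rule for their tensor products with integrable highest weight modules.
\end{abstract}

\maketitle

\section{Introduction}
Let $\g$ be a symmetrizable Kac-Moody algebra with weight lattice $P$, and let $\tU=\tU_q(\g)=\bigoplus_{\lambda\in P}U_q(\g)a_\lambda$ be Lusztig's modified form of $U_q(\g)$. When $\g$ is of finite type, Lusztig \cite[Chapter 29]{Lu} filtered $\tU$ by two-sided ideals whose layers are the endomorphism algebras of the simple modules. To treat other types, Kashiwara \cite{Kas94} introduced an extremal weight module $V(\lambda)$ for each $\lambda\in P$, and decomposed the crystal of $\tU$ in affine type at non-zero levels. Beck and Nakajima \cite{BN} settled level zero, both for the crystal and for the algebra. In types $A_{+\infty}$ and $A_\infty$ (at level zero), Kwon \cite{Kw} decomposed the crystal by a double RSK correspondence. He derived it from a Littlewood-Richardson rule for the tensor product of a highest weight crystal and a lowest weight crystal.

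In all these cases the form on the root lattice is positive semidefinite. In indefinite type, much less is known when neither $\lambda$ nor $-\lambda$ lies in the Tits cone. There are path models in rank two \cite{SY}, filtrations of tensor products \cite{LZ}, and a categorification \cite{Lee}. To our knowledge there has been no Peter-Weyl theorem and no character formula for such weights.

The aim of this paper is to prove a Peter-Weyl theorem for the bimodule $\tU$ in all symmetrizable types and at all weights, with explicit multiplicities.

To describe the result, we call $|\lambda|^2=(\lambda,\lambda)$ the {\it norm} of $\lambda$, although it may be negative. For $N\in\Q$, let $\tU^{>N}$ (resp. $\tU^{\geq N}$) be the two-sided ideal generated by the $a_\lambda$ with $|\lambda|^2>N$ (resp. $|\lambda|^2\geq N$), and put $\tU_N=\tU/\tU^{>N}$. We call
\[
\V(\lambda)=\tU_{|\lambda|^2}\,a_\lambda
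\]
the {\it bounded extremal weight module}. It is the largest quotient of $V(\lambda)$ having no weight of norm greater than $|\lambda|^2$. It equals $V(\lambda)$ in the cases studied in \cite{Lu,BN,Kw} and whenever $\pm\lambda$ is in the Tits cone. In indefinite type it can be smaller (Example \ref{ex:ranktwo}).

Let $\bV_N=\bigoplus\tU_Na_\nu$, $\bV^r_N=\bigoplus a_\nu\tU_N$ and $\cH_N=\bigoplus a_\nu\tU_Na_{\nu'}$, where $\nu,\nu'$ run over the weights of norm $N$. Our main result (Theorem \ref{thm:PW} and Corollary \ref{cor:separated}) is
\begin{equation*}
\tU^{\geq N}/\tU^{>N}\simeq \bV_N\otimes_{\cH_N}\bV_N^r,
\qquad\quad \bigcap_N\tU^{>N}=0,
\end{equation*}
where $\bV_N$ and $\bV_N^r$ are projective over $\cH_N$.

The multiplicities are given by signed counts of walks in $P$ with steps $w\rho-\rho$, for $w\neq1$ in the Weyl group $W$. Let $\sd(\lambda,\mu)$ count the walks from $\lambda$ to $\mu$ whose norm never exceeds $|\lambda|^2$. Let $\sk(\lambda,\nu)$ count the walks from $\lambda$ to $\nu$ whose norm is less than $|\nu|^2$ until the last point. Then for all $\lambda,\mu\in P$ we have (Theorems \ref{thm:PW} and \ref{thm:character})
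\begin{gather*}
\bigl(\tU^{\geq N}/\tU^{>N}\bigr)a_\lambda\simeq\bigoplus_{|\nu|^2=N}\V(\nu)^{\oplus \sk(\lambda,\nu)},\\
\dim\bigl(U_q^-(\g)v_\lambda\bigr)_\mu=\sd(\lambda,\mu),\qquad
\dim\V(\lambda)_\mu=\sup_{w\in W}\sd(w\lambda,\mu),
\end{gather*}
where $v_\lambda$ is the generator of $\V(\lambda)$. Thus a single formula gives the Weyl-Kac characters, the Demazure characters, the characters of level zero Demazure modules (cf.~\cite{NS}), and their analogues in indefinite type.

We next consider $V(\Lambda)\otimes\V(\mu)$ for $\Lambda$ dominant and $\mu$ arbitrary. We show that it has a separated filtration whose layers are direct sums of modules $\V(\nu)$, and we compute the multiplicities (Theorem \ref{thm:LR}). For antidominant $\mu$, this is a counterpart of the rule of \cite{Kw} for modules in every symmetrizable type. In affine type, filtrations of such tensor products were studied in \cite{BN,CG,FJK}.

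The ordering of weights by their norm comes from van der Kallen's work \cite{vdK} on Borel subgroups of finite type. Analogues of his theory in affine type are due to Cherednik and Kato \cite{CK}, Kato \cite{Kat}, and Feigin, Khoroshkin, Makedonskyi and Orr \cite{FKMO}. We use no prior knowledge of characters. We prove the vanishing of homology that we need by means of Kostant's Laplacian \cite{Ko,Ku} and a Hermitian form constructed one weight at a time. The computation is in the spirit of Nakano's identity, which was applied to Lie algebra cohomology in \cite{Sl,Te}. We then pass from $U_q^-(\g)$ to $\tU$ through an infinite composition of Joseph's Demazure functors \cite{Jo}. For tensor products we add a vertex to the Dynkin diagram, an idea found in \cite{FH,FL,Li}. Our statements concern modules. We do not prove that the filtration is compatible with the global crystal base in indefinite type.

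Section 2 fixes notation and defines the modules $\V(\lambda)$ and the walks. Section 3 contains the vanishing theorem, and Section 4 uses it to filter $U_q^-(\g)$-modules. Section 5 constructs the functor to integrable modules. The character formula and the Peter-Weyl decomposition are proved in Section 6. Section 7 treats tensor products and shows that the filtration of $\tU$ is separated.

\section{Modified quantized enveloping algebras}
\subsection{}
Let $I$ be a finite or countable set. Let $P$ be a free abelian group with a $\Q$-valued symmetric bilinear form and linearly independent elements $\alpha_i$ ($i\in I$) such that $d_i=(\alpha_i,\alpha_i)/2\in\Z_{>0}$. For $\lambda\in P$, we assume that $\langle h_i,\lambda\rangle=(\alpha_i,\lambda)/d_i$ is an integer, which is zero for almost all $i$. We also assume that $a_{ij}=\langle h_i,\alpha_j\rangle\leq0$ for $i\neq j$, and that $P$ contains fundamental weights $\Lambda_i$.

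Let $\g$ be the associated Kac-Moody algebra, $W=\langle s_i\rangle$ its Weyl group, $Q$ its root lattice and $Q_+=\sum_i\Z_{\geq0}\alpha_i$. We write $\mu\leq\lambda$ if $\lambda-\mu\in Q_+$. Each interval $[\mu,\lambda]$ is finite. We fix an additive map $\hgt:P\to\Q$ with $\hgt(\alpha_i)=1$.

We allow $I$ to be infinite so as to include the algebras $\gl_{>0}$ and $\gl_\infty$ of \cite{Kw}. The standard facts quoted below extend to this case, since each of them involves finitely many simple roots at a time.

Let $K=\Q(q)$. Let $U=U_q(\g)$ be the quantized enveloping algebra over $K$, with generators $e_i,f_i,q^h$ and coproduct
\[
e_i\mapsto e_i\otimes t_i^{-1}+1\otimes e_i,\qquad f_i\mapsto f_i\otimes1+t_i\otimes f_i,\qquad t_i=q^{d_ih_i}.
\]
Let $A=U_q^-(\g)$. It is presented by the $f_i$ and the quantum Serre relations \cite[33.1.5]{Lu}. All modules over $U$, over $A$, or over their subalgebras are $P$-graded, and homomorphisms preserve the grading. The element $q^h$ acts by $q^{\langle h,\mu\rangle}$ in weight $\mu$. A $U$-module is then the same as a unital $\tU$-module, with $a_\lambda$ acting as the projection to weight $\lambda$.

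\subsection{}
For $N\in\Q$, put $S_N=\{\,\mu\in P\mid |\mu|^2\leq N\,\}$. Let $\cC_N$ be the category of $U$-modules with weights in $S_N$. We have
\begin{equation}\label{eq:string}
|\mu-t\alpha_i|^2=|\mu|^2-2d_it\bigl(\langle h_i,\mu\rangle-t\bigr).
\end{equation}
So $S_N$ meets each line $\mu+\Z\alpha_i$ in a finite set, and every object of $\cC_N$ is integrable. Also, the norms of the elements of $\mu+Q$ lie in $|\mu|^2+2\Z$.

For a $U$-module $X$, put $X^{>N}=\tU^{>N}X$ and $X^{\geq N}=\tU^{\geq N}X$. Then $X/X^{>N}$ is the largest quotient of $X$ in $\cC_N$, and $\tU_Na_\lambda$ represents the functor $Y\mapsto Y_\lambda$ on $\cC_N$. Let $\V(\lambda)=\tU_{|\lambda|^2}a_\lambda$, and let $v_\lambda$ be the image of $a_\lambda$. A power of $e_i$ or $f_i$ gives a natural bijection $Y_\lambda\to Y_{s_i\lambda}$ for $Y\in\cC_N$. Hence
\begin{equation}\label{eq:Winv}
\V(w\lambda)\simeq\V(\lambda)\qquad(w\in W).
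\end{equation}

Recall that $V(\lambda)$ is the universal module generated by an extremal vector of weight $\lambda$ \cite{Kas94}.

\begin{lem}\label{lem:compare}
We have $\V(\lambda)\simeq V(\lambda)/V(\lambda)^{>|\lambda|^2}$. Moreover, $\V(\lambda)\simeq V(\lambda)$ in each of the following cases:
\begin{itemize}
\item[(1)] $\lambda$ or $-\lambda$ is $W$-conjugate to a dominant weight,
\item[(2)] $\g$ is of affine type,
\item[(3)] every finite subset of $I$ is of finite type.
\end{itemize}
\end{lem}
\pf Let $x\in\V(\lambda)$ have a weight $\nu$ of norm $|\lambda|^2$. By \eqref{eq:string}, $e_ix=0$ if $\langle h_i,\nu\rangle\geq0$, and $f_ix=0$ if $\langle h_i,\nu\rangle\leq0$. So $v_\lambda$ is extremal, and the first assertion follows from the universal properties.

In case (1), $V(\lambda)$ is an integrable highest or lowest weight module, and its weights have norm at most $|\lambda|^2$ by \cite[Proposition 11.4]{Kac}. In case (2), we may assume that $\lambda$ has level zero. The weights of $V(\lambda)$ then lie in the convex hull of $W\lambda$ \cite[Corollary 5.2]{Kas02}, on which the norm is a convex function. In case (3), the extremal vector generates a finite dimensional simple module over each Levi subalgebra of finite rank, and $V(\lambda)$ is the union of these modules. \qed

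\subsection{}
For $w\in W$, let $\beta_w=\rho-w\rho\in Q_+$ be the sum of the positive roots $\alpha$ with $w^{-1}\alpha<0$. These elements are distinct, and the denominator identity reads
\begin{equation}\label{eq:denominator}
(\ch A)^{-1}=\sum_{w\in W}(-1)^{\ell(w)}e^{-\beta_w}.
\end{equation}
A {\it walk} from $\lambda$ to $\mu$ is a sequence $\lambda=\nu_0,\nu_1,\ldots,\nu_r=\mu$ with $r\geq0$, such that $\nu_{j-1}-\nu_j=\beta_{w_j}$ for some $w_j\neq1$. Its {\it sign} is $\prod_j(-1)^{\ell(w_j)-1}$. There are finitely many walks from $\lambda$ to $\mu$, and by \eqref{eq:denominator} the sum of their signs is $\dim A_{\mu-\lambda}$. We define
\begin{itemize}
\item[(1)] $\sd(\lambda,\mu)$ to be the sum of the signs of those with $|\nu_j|^2\leq|\lambda|^2$ for all $j$,
\item[(2)] $\sk(\lambda,\mu)$ to be the sum of the signs of those with $|\nu_j|^2<|\mu|^2$ for all $j<r$.
\end{itemize}
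Cutting a walk at its first point of largest norm, we obtain
\begin{equation}\label{eq:cut}
\dim A_{\mu-\lambda}=\sum_{\mu\leq\nu\leq\lambda}\sk(\lambda,\nu)\,\sd(\nu,\mu).
\end{equation}

\section{Homology of truncated modules}
\subsection{}\label{ss:bar}
Let $A_+$ be the augmentation ideal of $A$. For an $A$-module $M$, let $H_p(M)={\rm Tor}^A_p(K,M)$. It is the homology of the bar complex $B_p(M)=A_+^{\otimes p}\otimes M$. If the weights of $M$ are bounded above by one weight and $H_0(M)=0$, then $M=0$.

Let $F(\lambda)$ be the free $A$-module on one generator of weight $\lambda$. For $S\subset P$, let $F_S(\lambda)=F(\lambda)/L$, where $L$ is generated by the weight spaces $F(\lambda)_\nu$ with $\nu\notin S$. The complex $B_\bullet(F_S(\lambda))_\mu$ depends only on $S\cap[\mu,\lambda]$. Its part in degrees $p\geq1$ does not depend on whether $\mu\in S$. Since $H_0(L)_\mu=0$ for $\mu\in S$, the long exact sequence gives
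\begin{equation}\label{eq:H1}
H_0(F_S(\lambda))_\mu=H_1(F_S(\lambda))_\mu=0\qquad(\mu\in S,\ \mu\neq\lambda).
\end{equation}

We call $c:P\to\R$ a {\it quadratic function} if
\[
c(\mu)=c(0)+\theta(\mu)-\tfrac12|\mu|^2
\]
for an additive map $\theta:P\to\R$. We shall study $F_S(\lambda)$ for $S=\{c>0\}$, first at $q=1$.

\subsection{}\label{ss:hodge}
In this subsection we work over $\C$. We replace $A$ by $U(\n)$, where $\n$ is the negative nilpotent subalgebra of $\g$, and keep the notation of \ref{ss:bar}.

Let $\partial_0$ be the Chevalley-Eilenberg boundary operator on $\bigwedge\n$, with $\partial_0(x\wedge y)=[x,y]$. Let $(\rho,\cdot)$ be the additive function on $Q$ with $(\rho,\alpha_i)=d_i$. We use two known facts. First, the contravariant Hermitian form on $\n$ is positive definite, and distinct root spaces are orthogonal \cite[Theorem 11.7]{Kac}. Second, for the induced form on $\bigwedge\n$ we have Kostant's formula \cite[Theorem 3.4.2]{Ku} (see also \cite{FW})
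\begin{equation}\label{eq:Kostant}
\square_0:=\partial_0\partial_0^*+\partial_0^*\partial_0=(\rho,\beta)-\tfrac12|\beta|^2\quad\text{on }\ \bigl(\textstyle\bigwedge\n\bigr)_{-\beta}.
\end{equation}

Let $\{y_a\}$ be an orthonormal basis of $\n$ consisting of root vectors. Let $\epsilon_a=y_a\wedge\cdot$, and let $\iota_a$ be its adjoint. Then $\partial_0\epsilon_a+\epsilon_a\partial_0=\ad y_a$, acting on $\bigwedge\n$ as a derivation.

Fix a quadratic function $c$, put $S=\{c>0\}$, and let $M=F_S(\lambda)$ with $\lambda\in S$. The groups $H_p(M)$ are the homology of
\[
C_p=\textstyle\bigwedge^p\n\otimes M,\qquad \partial=\partial_0\otimes1+\sum_a\iota_a\otimes y_a.
\]
Each weight space of this complex is finite dimensional.

We define a positive definite Hermitian form on $M$, with orthogonal weight spaces, by induction on $\hgt(\lambda-\mu)$. The generator has length one. Let $\mu<\lambda$ be in $S$. The space $(C_1)_\mu$ already has a form, and $\partial:(C_1)_\mu\to M_\mu$ is surjective. We give $M_\mu$ the quotient form multiplied by $c(\mu)$. This means that
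\begin{equation}\label{eq:metric}
\partial\partial^*=\sum_ay_ay_a^*=c(\mu)\quad\text{on }M_\mu\qquad(\mu\neq\lambda).
\end{equation}
On $M_\lambda$ this operator is zero. Put $\square=\partial\partial^*+\partial^*\partial$.

\begin{prop}\label{prop:estimate}
We have $\square\geq c(\mu)$ on $(C_p)_\mu$ for all $p\geq1$ and all $\mu\in P$. In particular, $H_p(M)_\mu=0$ for $p\geq1$ and $\mu\in S$.
\end{prop}
\pf \textsc{Step 1.} Let $T$ be an endomorphism of $C_1$ preserving weights. Write $T(y_a\otimes m)=\sum_by_b\otimes T_{ba}m$, and define an operator on $C_\bullet$ by
\[
\widehat T=\sum_{a,b}\epsilon_b\iota_a\otimes T_{ba}.
\]
Here and below, the sums are finite on each vector. Expanding $\square$, we get
\begin{equation}\label{eq:expand}
\begin{split}
\square=\square_0\otimes1&+1\otimes\sum_ay_ay_a^*+\sum_{a,b}\epsilon_b\iota_a\otimes[y_b^*,y_a]\\
&+\sum_a\bigl(\ad y_a\otimes y_a^*+(\ad y_a)^*\otimes y_a\bigr).
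\end{split}
\end{equation}
The derivation $\ad y_a$ and its adjoint are linear combinations of the operators $\epsilon_b\iota_{b'}$. Hence the last two sums in \eqref{eq:expand} are of the form $\widehat T$.

Let $\mathbf c$ be the operator that multiplies a vector of weight $\mu$ by $c(\mu)$. By \eqref{eq:Kostant}, $\square_0\otimes1-\mathbf c$ acts on $(\bigwedge\n)_{-\beta}\otimes M_\nu$ by the scalar
\[
-c(\nu)+\bigl((\rho,\beta)+\theta(\beta)-(\nu,\beta)\bigr).
\]
The expression in the large parentheses is additive in $\beta$, so it too defines an operator of the form $\widehat T$. Therefore
\[
\square-\mathbf c=1\otimes Z+\widehat\Theta
\]
for some $\Theta$, where $Z=\sum_ay_ay_a^*-\mathbf c$ acts on $M$. By \eqref{eq:metric}, $Z$ is $-c(\lambda)$ on $M_\lambda$ and zero on the other weight spaces. In particular $Z\leq0$.

From now on, let $T=1\otimes Z+\Theta$ be the restriction of $\square-\mathbf c$ to $C_1$. Since $\sum_a\epsilon_a\iota_a=p$ on $\bigwedge^p\n$, we obtain
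\begin{equation}\label{eq:Bochner}
\square-\mathbf c=\widehat T-(p-1)(1\otimes Z)\ \geq\ \widehat T\quad\text{on }C_p\qquad(p\geq1).
\end{equation}
Moreover $\widehat T=\jmath^*(1\otimes T)\jmath$, where $\jmath:C_p\to\bigwedge^{p-1}\n\otimes C_1$ is given by
\[
\jmath(\omega\otimes m)=\sum_a\iota_a\omega\otimes(y_a\otimes m).
\]

\textsc{Step 2.} We may assume $\mu\leq\lambda$, and we use induction on $\hgt(\lambda-\mu)$. By the induction hypothesis, $T\geq0$ on $(C_1)_\nu$ for all $\nu>\mu$. If $p\geq2$, then $\jmath$ maps $(C_p)_\mu$ into $\bigwedge^{p-1}\n\otimes\bigoplus_{\nu>\mu}(C_1)_\nu$. So the assertion follows from \eqref{eq:Bochner}.

Let $p=1$. If $c(\mu)\leq0$ or $\mu=\lambda$, there is nothing to prove. Otherwise $H_1(M)_\mu=0$ by \eqref{eq:H1}, and we have an orthogonal decomposition
\[
(C_1)_\mu=\partial^*(C_0)_\mu\oplus\partial(C_2)_\mu.
\]
The operator $\square$ commutes with $\partial$ and $\partial^*$. On the first summand it equals $c(\mu)$, by \eqref{eq:metric}. Its eigenvalues on the second summand are among its eigenvalues on $(C_2)_\mu$, and we have just seen that these are at least $c(\mu)$. \qed

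\begin{cor}\label{cor:injective}
Let $\nu\in P$, $i\in I$ and $n\geq1$. If $c(\nu-t\alpha_i)>c(\nu)$ for $1\leq t\leq n$, then $f_i^n$ is injective on $M_\nu$.
\end{cor}
\pf Let $y$ be the basis vector of weight $-\alpha_i$, so that $\partial_0^*y=0$. For $m\in M_\eta$, Proposition \ref{prop:estimate} applied to $y\otimes m$ gives
\[
c(\eta-\alpha_i)\|m\|^2\leq\|ym\|^2+\sum_{y_a\neq y}\|y_a^*m\|^2.
\]
Since $Z\leq0$, we have $\sum_a\|y_a^*m\|^2\leq c(\eta)\|m\|^2$. Hence
\begin{equation}\label{eq:sl2}
\|ym\|^2-\|y^*m\|^2\geq\bigl(c(\eta-\alpha_i)-c(\eta)\bigr)\|m\|^2.
\end{equation}

Let $m\in M_\nu$ and put $m_j=y^jm$. Suppose that $m_{t-1}\neq0$ and $m_t=0$ for some $1\leq t\leq n$. Put $r_0=0$ and $r_j=\|m_j\|^2/\|m_{j-1}\|^2$ for $1\leq j\leq t$. The Cauchy-Schwarz inequality gives $\|y^*m_j\|^2\geq r_j\|m_j\|^2$. So \eqref{eq:sl2} yields
\[
r_{j+1}-r_j\geq c(\nu-(j+1)\alpha_i)-c(\nu-j\alpha_i)\qquad(0\leq j<t).
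\]
Summing over $j$, we get $0=r_t\geq c(\nu-t\alpha_i)-c(\nu)$, which is a contradiction. \qed

\subsection{}
We now return to $A=U_q^-(\g)$.

\begin{prop}\label{prop:vanishing}
Let $c$ be a quadratic function, let $S$ be $\{c>0\}$ or $\{c\geq0\}$, and let $\lambda,\mu\in S$. Then
\begin{itemize}
\item[(1)] $H_p(F_S(\lambda))_\mu=0$ for $p\geq1$,
\item[(2)] $\dim F_S(\lambda)_\mu$ is the sum of the signs of the walks from $\lambda$ to $\mu$ that lie in $S$.
\end{itemize}
For $S=\{c>0\}$, Corollary \ref{cor:injective} also holds for the $A$-module $F_S(\lambda)$.
\end{prop}
\pf Only $S\cap[\mu,\lambda]$ matters. Adding a small constant to $c$ if necessary, we may assume that $S=\{c>0\}$.

Let $R$ be the localization of $\Q[q]$ at $(q-1)$, and let $A_R$ be the $R$-subalgebra of $A$ generated by the $f_i$. Its weight spaces are free of finite rank, and its specialization at $q=1$ is the rational form of $U(\n)$ \cite[Theorem 33.1.3]{Lu}. Let $M_R$ be the module $F_S(\lambda)$ formed over $A_R$. This construction commutes with base change, and \eqref{eq:H1} holds for the bar complex over $R$.

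We prove by induction on $\hgt(\lambda-\mu)$ that $(M_R)_\mu$ is free, and that $B_\bullet(M_R)_\mu$ is exact for $\mu\in S\setminus\{\lambda\}$. Freeness is clear if $\mu=\lambda$ or $\mu\notin S$, so let $\mu\in S\setminus\{\lambda\}$. By the induction hypothesis,
\[
\cdots\longrightarrow B_2(M_R)_\mu\longrightarrow B_1(M_R)_\mu\longrightarrow0
\]
is a bounded complex of free modules of finite rank. It is therefore a direct sum of complexes of the form $R$, or of the form $R\to R$ with differential $(q-1)^e$, $e\geq0$. By Proposition \ref{prop:estimate}, its reduction at $q=1$ has no homology in degrees $p\geq2$. Hence each $e$ is zero, and each summand $R$ lies in degree one. By \eqref{eq:H1}, the homology of this complex in degree one is $(M_R)_\mu$. This completes the induction.

Tensoring with $K$ gives (1). A map between free $R$-modules of finite rank which is injective at $q=1$ is injective over $K$, and this gives the last assertion. Finally, we take the Euler characteristic of the bar complex and use \eqref{eq:denominator} to get
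\[
\sum_{w\in W}(-1)^{\ell(w)}\dim F_S(\lambda)_{\mu+\beta_w}=\delta_{\lambda\mu}\qquad(\mu\in S).
\]
Since $F_S(\lambda)$ has no weights outside $S$, iterating this recursion gives (2). \qed

\section{Standard flags}
\subsection{}
The vanishing theorem determines how $F_S(\lambda)$ changes when we remove the boundary of $S$.

\begin{prop}\label{prop:layer}
Let $c$ be a quadratic function, $S=\{c\geq0\}$ and $S'=\{c>0\}$. For $\lambda\in P$, the kernel $L$ of $F_S(\lambda)\to F_{S'}(\lambda)$ is a direct sum of modules $F_S(\nu)$ with $\nu\leq\lambda$ and $c(\nu)=0$.
\end{prop}
\pf This is clear if $c(\lambda)\leq0$, so let $c(\lambda)>0$. We first show that $H_1(L)_\mu=0$ for $\mu\in S$. We may assume $\mu<\lambda$. Consider the exact sequence
\[
H_2(F_{S'}(\lambda))_\mu\longrightarrow H_1(L)_\mu\longrightarrow H_1(F_S(\lambda))_\mu=0.
\]
For a small $\varepsilon>0$, put $c'(\eta)=c(\eta)+\varepsilon\bigl(1-2\hgt(\eta-\mu)\bigr)$. On $[\mu,\lambda]$ the set $\{c'>0\}$ agrees with $S'\cup\{\mu\}$. By \ref{ss:bar}, the first term of the sequence does not change when we replace $S'$ by $\{c'>0\}$. So it vanishes by Proposition \ref{prop:vanishing}.

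The module $L$ is generated by its weight spaces on which $c=0$. Lifting a homogeneous basis of $H_0(L)$, we obtain a surjection $\bigoplus F_S(\nu)\to L$ which is bijective on $H_0$, where each $\nu$ satisfies $\nu\leq\lambda$ and $c(\nu)=0$. Let $L'$ be its kernel. The weights of $L'$ lie in $S$, and $H_0(L')_\mu$ is a quotient of $H_1(L)_\mu$. Hence $H_0(L')=0$, and $L'=0$. \qed\vskip 2mm

For an $A$-module $M$, let $\tau_NM$ (resp. $\tau_{<N}M$) be its largest quotient whose weights have norm at most $N$ (resp. less than $N$). Put
\[
\gr_NM=\ker\bigl(\tau_NM\to\tau_{<N}M\bigr),\qquad \Delta(\nu)=\tau_{|\nu|^2}F(\nu).
\]
We call $\Delta(\nu)$ a {\it standard module}. By Proposition \ref{prop:vanishing},
\begin{equation}\label{eq:chDelta}
\dim\Delta(\nu)_\mu=\sd(\nu,\mu).
\end{equation}

\begin{cor}\label{cor:free}
For $\lambda\in P$ and $N\in\Q$, we have
\[
\gr_NF(\lambda)\simeq\bigoplus_{|\nu|^2=N}\Delta(\nu)^{\oplus\sk(\lambda,\nu)}.
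\]
\end{cor}
\pf Proposition \ref{prop:layer} with $c(\eta)=\frac12(N-|\eta|^2)$ gives such a decomposition with some multiplicities $m_\nu$. Summing over $N$, we get $\ch F(\lambda)=\sum_{\nu\leq\lambda}m_\nu\ch\Delta(\nu)$. The characters $\ch\Delta(\nu)$ are unitriangular, so this identity determines the $m_\nu$. By \eqref{eq:cut} and \eqref{eq:chDelta}, $m_\nu=\sk(\lambda,\nu)$. \qed

\subsection{}
Let $\Lambda$ be dominant, and put $n_i=\langle h_i,\Lambda\rangle$. We add a simple root $\alpha_\circ$ by extending the form to $\widehat P=P\oplus\Z\alpha_\circ$ as follows:
\[
(\alpha_\circ,\alpha_\circ)=2,\qquad(\alpha_\circ,\eta)=-(\Lambda,\eta)\quad(\eta\in P).
\]
This gives a symmetrizable Cartan matrix indexed by $I\sqcup\{\circ\}$. Let $\widehat A$ be the negative part of its quantized enveloping algebra. The proofs of Propositions \ref{prop:vanishing} and \ref{prop:layer} use only the bilinear form on the grading group, and not the integrality of its elements. So they apply to $\widehat P$-graded $\widehat A$-modules.

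We grade $\widehat A$ by the number of factors $f_\circ$. Its part of degree zero is $A$, and its part of degree one is $Af_\circ A$.

\begin{lem}[cf. \cite{FH,FL,Li}]\label{lem:thick}
For an $A$-module $M$, we have an isomorphism of $A$-modules
\[
Af_\circ A\otimes_AM\simeq V(\Lambda)\otimes M,
\]
under which the weight $\eta-\alpha_\circ$ corresponds to $\eta+\Lambda$.
\end{lem}
\pf By the Serre presentation of $\widehat A$, the left-hand side is the quotient of the free module $A\otimes M$ by the submodule generated by
\begin{equation}\label{eq:Serre}
\sum_{k=0}^{n_i+1}(-1)^kf_i^{(n_i+1-k)}\otimes f_i^{(k)}m\qquad(i\in I,\ m\in M).
\end{equation}
Let $v$ be the generator of $F(\Lambda)$. The map $A\otimes M\to F(\Lambda)\otimes M$ given by $x\otimes m\mapsto x(v\otimes m)$ is unitriangular, and hence bijective. With $q_i=q^{d_i}$, we have
\[
f_i^{(a)}(v\otimes m)=\sum_{b+b'=a}q_i^{b'(n_i-b)}f_i^{(b)}v\otimes f_i^{(b')}m.
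\]
Since $\sum_{k}(-1)^kq_i^{(r-k)(r-1)}\genfrac{[}{]}{0pt}{}{r}{k}_{q_i}=0$ for $r>0$, the image of \eqref{eq:Serre} is $f_i^{(n_i+1)}v\otimes m$. These elements generate $\bigl(\sum_iAf_i^{n_i+1}v\bigr)\otimes M$, and the quotient by this submodule is $V(\Lambda)\otimes M$. \qed\vskip 2mm

For $\mu,\nu\in P$, we define a finite sum
\begin{equation}\label{eq:mult}
m^\nu_{\Lambda,\mu}=\sum_{w\in W}\sum_{\eta\in P}(-1)^{\ell(w)}\,\sd(\mu,\eta)\,\sk(\eta+w\Lambda-\beta_w,\nu).
\end{equation}

\begin{prop}\label{prop:tensorflag}
For $\mu\in P$ and $N\in\Q$, we have
\[
\gr_N\bigl(V(\Lambda)\otimes\Delta(\mu)\bigr)\simeq\bigoplus_{|\nu|^2=N}\Delta(\nu)^{\oplus m^\nu_{\Lambda,\mu}}.
\]
\end{prop}
\pf Put $M=V(\Lambda)\otimes\Delta(\mu)$ and $t=N+1-|\mu|^2-|\Lambda|^2$. Define a quadratic function on $\widehat P$ by
\[
c(\eta-k\alpha_\circ)=\tfrac12\bigl(|\mu|^2+1+kt-|\eta-k\alpha_\circ|^2\bigr)\qquad(\eta\in P,\ k\in\Z).
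\]
For $\eta\in\mu+Q$, the number $c(\eta)$ is non-zero, and it is positive exactly when $|\eta|^2\leq|\mu|^2$. Also $c(\eta-\alpha_\circ)=\frac12(N-|\eta+\Lambda|^2)$.

Let $S=\{c\geq0\}$ and $S'=\{c>0\}$, and consider the map of $\widehat A$-modules $\widehat F_S(\mu)\to\widehat F_{S'}(\mu)$. In degree zero it is the identity of $\Delta(\mu)$. By Lemma \ref{lem:thick}, in degree one it is the map $\tau_NM\to\tau_{<N}M$.

By Proposition \ref{prop:layer}, its kernel is a direct sum of modules $\widehat F_S(\eta-k\alpha_\circ)$ with $c(\eta-k\alpha_\circ)=0$. No summand has $k=0$, and those with $k\geq2$ contribute nothing in degree one. If $k=1$, then $|\eta+\Lambda|^2=N$, and the summand contributes $\Delta(\eta+\Lambda)$ in degree one. Hence $\gr_NM$ is a direct sum of modules $\Delta(\nu)$ with $|\nu|^2=N$.

As before, the multiplicities are determined by $\ch M$. The Weyl-Kac formula gives
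\[
\ch M=\sum_{w,\eta}(-1)^{\ell(w)}\sd(\mu,\eta)\ch F(\eta+w\Lambda-\beta_w),
\]
and Corollary \ref{cor:free} now gives \eqref{eq:mult}. \qed

\subsection{}\label{ss:flag}
We say that an $A$-module $M$ has a {\it standard flag} if its weights lie in some $S_N$, and $M$ is the union of submodules $0=M_0\subset M_1\subset\cdots$ such that each $M_{s+1}/M_s$ is a direct sum of standard modules.

The norms on a coset of $Q$ form a discrete set. So by Corollary \ref{cor:free} and Proposition \ref{prop:tensorflag}, both $\tau_NM$ and $\tau_{<N}M$ have standard flags when $M$ is $F(\lambda)$ or $V(\Lambda)\otimes\Delta(\mu)$.

\begin{lem}\label{lem:Lefschetz}
Suppose that $M$ has a standard flag. If $n=\langle h_i,\nu\rangle>0$, then $f_i^n$ is injective on $M_\nu$.
\end{lem}
\pf This property is preserved by direct sums, extensions and increasing unions. So we may assume that $M=\Delta(\lambda)$ and $\nu\leq\lambda$. For a small $\varepsilon>0$, put
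\[
c(\eta)=\tfrac12\bigl(|\lambda|^2-|\eta|^2\bigr)+\varepsilon\bigl(1+\hgt(\lambda-\eta)\bigr).
\]
Then $\{c>0\}$ agrees with $S_{|\lambda|^2}$ on $[s_i\nu,\lambda]$. By \eqref{eq:string},
\[
c(\nu-t\alpha_i)-c(\nu)=d_it(n-t)+\varepsilon t>0\qquad(1\leq t\leq n).
\]
The lemma follows from the last assertion of Proposition \ref{prop:vanishing}. \qed

\section{Demazure functors}
\subsection{}
We recall the functors of \cite{Jo} in a form suited to modules with weights in $S_N$. Fix $i\in I$. Let $U_i$ be the subalgebra of $U$ generated by $e_i$, $f_i$ and the $q^h$. Let $\mathcal P_i$ be the subalgebra generated by $U_i$ and $A$.

We call a $U_i$-module {\it residually finite} if its homomorphisms to finite dimensional $U_i$-modules separate its elements. A locally finite $U_i$-module is a direct sum of simple modules $L_i(\nu)$ of highest weight $\nu$, where $n=\langle h_i,\nu\rangle\geq0$. In particular it is residually finite.

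For such a weight $\nu$ and a $K[f_i]$-module $M$, put
\[
E_\nu(M)=M_{s_i\nu}\big/f_i^{n+1}M_{\nu+\alpha_i}.
\]
A $K[f_i]$-map $M\to L_i(\nu)$ is determined by its component in the lowest weight $s_i\nu$. The only condition on this component is that it vanishes on $f_i^{n+1}M_{\nu+\alpha_i}$. Thus
\begin{equation}\label{eq:cofree}
\Hom_{K[f_i]}(M,L_i(\nu))=E_\nu(M)^*.
\end{equation}
We have $\dim E_\nu(L_i(\nu'))=\delta_{\nu\nu'}$. It follows that every $K[f_i]$-map from a locally finite $U_i$-module to a residually finite one is $U_i$-linear.

Let $M$ be an $A$-module with weights in $S_N$, and let $\widetilde M$ be the induced $\mathcal P_i$-module. By the triangular decomposition, $\widetilde M=K[e_i]\otimes M$. Hence $\widetilde M$ is also the $U_i$-module induced from the $K[f_i]$-module $M$. Let $J$ be the $U_i$-submodule generated by the weight spaces of $\widetilde M$ outside $S_N$, and put
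\[
D_iM=\widetilde M/J.
\]
This $U_i$-module has weights in $S_N$, so it is locally finite.

\begin{lem}\label{lem:Di}
Let $M$ be as above.
\begin{itemize}
\item[(1)] $D_iM$ does not depend on $N$, and there is a natural isomorphism of $U_i$-modules $D_iM\simeq\bigoplus_\nu L_i(\nu)\otimes E_\nu(M)$.
\item[(2)] $D_iM$ is a $\mathcal P_i$-module. If $Y$ is a $\mathcal P_i$-module which is residually finite over $U_i$, then
\[
\Hom_A(D_iM,Y)=\Hom_{\mathcal P_i}(D_iM,Y)=\Hom_A(M,Y).
\]
\end{itemize}
\end{lem}
\pf (1) Suppose that there is a non-zero $U_i$-map $\widetilde M\to L_i(\nu)$. Then $s_i\nu\in S_N$ by \eqref{eq:cofree}, and so all weights of $L_i(\nu)$ lie in $S_N$ by \eqref{eq:string}. Hence every $U_i$-map from $\widetilde M$ to a residually finite module vanishes on $J$. In other words, $D_iM$ is the largest residually finite quotient of $\widetilde M$, and this description does not involve $N$. By \eqref{eq:cofree}, the dual of $E_\nu(M)\to E_\nu(D_iM)$ is bijective. Since $E_\nu(D_iM)$ is the multiplicity space of $L_i(\nu)$ in $D_iM$, we obtain (1).

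(2) It remains only to show that $f_jJ\subset J$ for $j\neq i$. Let $l$ be a coset of $\Z\alpha_i$ in $P$, and let $\widetilde M_l$ be the corresponding $U_i$-summand of $\widetilde M$. Its weights are bounded below. Let $J_{l,b}$ be the $K[f_i]$-submodule generated by the spaces $\widetilde M_\eta$ with $\eta\in l$ and $\langle h_i,\eta\rangle\geq b$. It is a $U_i$-submodule, and it lies in $J$ when $b$ is large. The quotient $\widetilde M_l/J_{l,b}$ has finitely many weights, and so is locally finite. Therefore $J_{l,b}=J\cap\widetilde M_l$ for all large $b$.

The Serre relation gives $f_jK[f_i]\subset\sum_{a\leq-a_{ij}}K[f_i]f_jf_i^a$. Hence $f_jJ_{l,b}\subset J_{l-\alpha_j,\,b+a_{ij}}$, which lies in $J$ for large $b$. \qed\vskip 2mm

By (1), $D_i$ is right exact. It also commutes with direct sums and direct limits of modules with weights in a fixed $S_N$.

\begin{lem}\label{lem:Diflag}
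\mbox{}
\begin{itemize}
\item[(1)] If $M$ has a standard flag, then $M\to D_iM$ is injective.
\item[(2)] Let $0\to M'\to M\to M''\to0$ be an exact sequence of $A$-modules with weights in $S_N$. If $M''$ has a standard flag, then the sequence remains exact under $D_i$.
\item[(3)] If $\langle h_i,\nu\rangle\geq0$, then $D_i\Delta(s_i\nu)\simeq D_i\Delta(\nu)\simeq\Delta(\nu)$.
\item[(4)] If $M$ has a standard flag, then so does $D_iM$.
\end{itemize}
\end{lem}
\pf Let $n=\langle h_i,\nu\rangle\geq0$. By Lemma \ref{lem:Lefschetz}, $f_i^{n+2}$ is injective in weight $\nu+\alpha_i$ on any module with a standard flag.

(1) If the kernel is not zero, it contains a weight vector $m\neq0$ with $f_im=0$. By Lemma \ref{lem:Lefschetz}, the weight of $m$ is $s_i\nu$ for some $\nu$ with $n=\langle h_i,\nu\rangle\geq0$. Since $E_\nu(M)\to E_\nu(D_iM)$ is bijective, we have $m=f_i^{n+1}x$ for some $x\in M_{\nu+\alpha_i}$. Then $f_i^{n+2}x=0$, so $x=0$, which is a contradiction.

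(2) The map $f_i^{n+1}$ is injective on $M''_{\nu+\alpha_i}$. By the snake lemma, the sequence remains exact under each $E_\nu$. Now apply Lemma \ref{lem:Di} (1).

(3) Let $N=|\nu|^2$. On $\mathcal P_i$-modules with weights in $S_N$, the modules $D_i\Delta(\nu)$ and $D_i\Delta(s_i\nu)$ represent the functors $Y\mapsto Y_\nu$ and $Y\mapsto Y_{s_i\nu}$. These functors are isomorphic through $f_i^n$. Since $\nu+\alpha_i\notin S_N$, the generator of $D_i\Delta(\nu)$ is killed by $e_i$. So $\Delta(\nu)\to D_i\Delta(\nu)$ is surjective. It is injective by (1).

(4) This follows from (2) and (3). \qed

\subsection{}\label{ss:limit}
Choose a sequence $i_1,i_2,\ldots$ in which every element of $I$ occurs infinitely often. For an $A$-module $M$ with weights in $S_N$, put
\[
M^{(k)}=D_{i_k}\cdots D_{i_1}M,\qquad \D M=\varinjlim_kM^{(k)}.
\]

\begin{prop}\label{prop:D}
The $A$-module structure of $\D M$ extends naturally to a $U$-module structure, and $\D M\in\cC_N$. Moreover, the following hold.
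\begin{itemize}
\item[(1)] If a $U$-module $Y$ is residually finite over each $U_i$, then $\Hom_U(\D M,Y)=\Hom_A(M,Y)$.
\item[(2)] If $M$ has a standard flag, then $M\to\D M$ is injective.
\item[(3)] An exact sequence as in Lemma \ref{lem:Diflag} {\rm (2)} remains exact under $\D$.
\end{itemize}
\end{prop}
\pf Fix $i$. The modules $M^{(k)}$ with $i_k=i$ are cofinal. They are $\mathcal P_i$-modules, and the maps between them are $\mathcal P_i$-linear by Lemma \ref{lem:Di} (2). So $e_i$ acts on $\D M$. All defining relations of $U$ hold, except possibly the Serre relations among the $e_i$.

These follow from integrability, as in \cite[Appendix B]{KMPY}. Indeed, let
\[
\sigma=\sum_k(-1)^ke_i^{(1-a_{ij}-k)}e_je_i^{(k)}\qquad(j\neq i).
\]
The other relations imply that $\sigma$ commutes with $f_i$, by the usual computation in the proof of the triangular decomposition. The operator $\sigma$ raises the value of $h_i$ by $2-a_{ij}>0$. Let $x$ be a highest weight vector for $U_i$ on which $h_i$ has value $n$. Then $f_i^{n+1}\sigma x=0$, and $h_i$ has value at least $n+1$ on $\sigma x$. Since $\D M$ is locally finite over $U_i$, this forces $\sigma x=0$. Such vectors $x$ generate $\D M$ over $K[f_i]$, so $\sigma=0$.

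By Lemma \ref{lem:Di} (2), an $A$-map $M\to Y$ extends uniquely to each $M^{(k)}$, and the extension commutes with $e_{i_k}$. This proves (1). Assertions (2) and (3) follow from Lemma \ref{lem:Diflag} and the exactness of direct limits. \qed

\section{Peter-Weyl decomposition of $\tU_q(\g)$}
\subsection{}
By Proposition \ref{prop:D} (1), the module $\D(\tau_NF(\lambda))$ represents the functor $Y\mapsto Y_\lambda$ on $\cC_N$. Hence we have isomorphisms preserving the generators
\begin{equation}\label{eq:identify}
\D(\tau_NF(\lambda))\simeq\tU_Na_\lambda,\qquad\D\Delta(\lambda)\simeq\V(\lambda).
\end{equation}
The second one gives the character formula.

\begin{thm}\label{thm:character}
For $\lambda\in P$, the submodule $U_q^-(\g)v_\lambda$ of $\V(\lambda)$ is isomorphic to $\Delta(\lambda)$. For $\mu\in P$, we have
\[
\dim\bigl(U_q^-(\g)v_\lambda\bigr)_\mu=\sd(\lambda,\mu),\qquad
\dim\V(\lambda)_\mu=\sup_{w\in W}\sd(w\lambda,\mu)\in\Z_{\geq0}\cup\{\infty\}.
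\]
\end{thm}
\pf The map $\Delta(\lambda)\to\V(\lambda)$ is injective by Proposition \ref{prop:D} (2). So the first formula is \eqref{eq:chDelta}. By \eqref{eq:Winv}, every $\Delta(w\lambda)$ embeds in $\V(\lambda)$. By Lemma \ref{lem:Diflag} (1) and (3), $\V(\lambda)$ is the increasing union of the submodules $\Delta(\lambda)^{(k)}$, each of which is isomorphic to some $\Delta(w\lambda)$. This gives the second formula. \qed

\subsection{}
Recall that
\[
\bV_N=\bigoplus_{|\nu|^2=N}\tU_Na_\nu,\qquad
\bV^r_N=\bigoplus_{|\nu|^2=N}a_\nu\tU_N,\qquad
\cH_N=\bigoplus_{|\nu|^2=|\nu'|^2=N}a_\nu\tU_Na_{\nu'}.
\]
Thus $\bV_N$ is the sum of the modules $\V(\nu)$ with $|\nu|^2=N$, and
\[
a_\nu\cH_Na_{\nu'}=\V(\nu')_\nu=\Hom_U(\V(\nu),\V(\nu')).
\]
The dimension of this space is given by Theorem \ref{thm:character}. We are now ready for the main theorem.

\begin{thm}\label{thm:PW}
Let $\g$ be a symmetrizable Kac-Moody algebra, and let $N\in\Q$.
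\begin{itemize}
\item[(1)] For $\lambda\in P$, we have an isomorphism of $U_q(\g)$-modules
\[
\bigl(\tU^{\geq N}/\tU^{>N}\bigr)a_\lambda\simeq\bigoplus_{|\nu|^2=N}\V(\nu)^{\oplus\sk(\lambda,\nu)}.
\]
\item[(2)] Multiplication gives an isomorphism of $\tU$-bimodules
\[
\bV_N\otimes_{\cH_N}\bV_N^r\longrightarrow\tU^{\geq N}/\tU^{>N}.
\]
\item[(3)] The $\cH_N$-modules $\bV_N^r$ and $\bV_N$ are projective. More precisely, for $\lambda\in P$,
\[
\bV_N^ra_\lambda\simeq\bigoplus_{|\nu|^2=N}(\cH_Na_\nu)^{\oplus\sk(\lambda,\nu)},\qquad
a_\lambda\bV_N\simeq\bigoplus_{|\nu|^2=N}(a_\nu\cH_N)^{\oplus\sk(-\lambda,-\nu)}.
\]
\end{itemize}
\end{thm}
\pf Put $G=\tU^{\geq N}/\tU^{>N}$, and consider the exact sequence
\[
0\longrightarrow\gr_NF(\lambda)\longrightarrow\tau_NF(\lambda)\longrightarrow\tau_{<N}F(\lambda)\longrightarrow0.
\]
Its last term has a standard flag by \ref{ss:flag}, so it remains exact under $\D$. Note that $\tau_{<N}F(\lambda)=\tau_{N'}F(\lambda)$ for $N'$ slightly less than $N$. By \eqref{eq:identify}, the functor $\D$ turns the surjection into the projection $\tU_Na_\lambda\to(\tU/\tU^{\geq N})a_\lambda$. Hence $Ga_\lambda\simeq\D(\gr_NF(\lambda))$, and (1) follows from Corollary \ref{cor:free} and \eqref{eq:identify}.

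For $X\in\cC_N$, let $X[N]$ be the sum of its weight spaces of norm $N$. This is an $\cH_N$-module. The natural map $\bV_N\otimes_{\cH_N}X[N]\to X$ is bijective for $X=\V(\nu)$ with $|\nu|^2=N$, because then $X[N]=\cH_Na_\nu$. By (1), it is bijective for $X=G$. Since $G[N]=\bV_N^r$, we obtain (2).

Applying $X\mapsto X[N]$ to (1) gives the first isomorphism in (3). The second follows from the first by the anti-involution $\ast$ of $\tU$, which fixes $e_i$ and $f_i$ and sends $a_\lambda$ to $a_{-\lambda}$. \qed\vskip 2mm

At level zero in affine type, the modules $\bV_N\otimes_{\cH_N}E$ play the role of local Weyl modules. The next corollary says that, in every type, their characters depend only on the dimensions of the spaces $a_\nu E$.

\begin{cor}
The functor $E\mapsto\bV_N\otimes_{\cH_N}E$ from unital $\cH_N$-modules to $\cC_N$ is exact, and
\[
\dim\bigl(\bV_N\otimes_{\cH_N}E\bigr)_\mu=\sum_{|\nu|^2=N}\sk(-\mu,-\nu)\dim a_\nu E.
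\]
\end{cor}
\pf Apply Theorem \ref{thm:PW} (3). \qed

\begin{ex}{\rm
Suppose that every finite subset of $I$ is of finite type, as for $\gl_{>0}$ and $\gl_\infty$. By the proof of Lemma \ref{lem:compare}, the weights of $\V(\lambda)=V(\lambda)$ of norm $|\lambda|^2$ are those in $W\lambda$, and each has multiplicity one. So by \eqref{eq:Winv}, $\cH_N$ is a direct sum of matrix algebras, one for each $W$-orbit of norm $N$. Theorem \ref{thm:PW} becomes
\[
\bigoplus_N\tU^{\geq N}/\tU^{>N}\simeq\bigoplus_{\lambda\in P/W}V(\lambda)\otimes V(-\lambda),
\]
where the right action on $V(-\lambda)$ is through $\ast$. This is the bimodule form of the decompositions in \cite{Kw}, and it holds at every level.}
\end{ex}

\begin{ex}\label{ex:ranktwo}{\rm
Let $I=\{1,2\}$, $a_{12}=a_{21}=-3$ and $P=\Z\Lambda_1\oplus\Z\Lambda_2$. Then
\[
|x\Lambda_1+y\Lambda_2|^2=-\tfrac25(x^2+3xy+y^2).
\]
There are two walks from $\lambda$ to $\lambda-\alpha_1-\alpha_2$, and both have sign $+1$.

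(1) Let $\lambda=\alpha_1$. The middle points of the two walks have norms $0$ and $10$, so $\sd(\alpha_1,-\alpha_2)=1$. Hence there is a non-zero map $\V(-\alpha_2)\to\V(\alpha_1)$, although $-\alpha_2\notin W\alpha_1$. Thus $\cH_2$ links different $W$-orbits.

(2) Let $\lambda=2\Lambda_1-4\Lambda_2$ and $\nu=\lambda-\alpha_1-\alpha_2=3\Lambda_1-3\Lambda_2$. Their norms are $8/5$ and $18/5$. The middle points have norms $-2/5$ and $58/5$, so $\sk(\lambda,\nu)=1$. By Theorem \ref{thm:PW}, $X=\tU_{18/5}\,a_\lambda$ contains $\V(\nu)$.

A weight $\eta$ of norm $8/5$ has $\langle h_i,\eta\rangle\neq0$ for $i=1,2$. If $\pm\langle h_i,\eta\rangle>0$, then $|\eta\pm\alpha_i|^2\geq28/5$. It follows that the generator of $X$ is extremal, so $X$ is a quotient of $V(\lambda)$. Therefore $V(\lambda)$ has a weight of norm greater than $|\lambda|^2$. This shows that the modules $\V(\nu)$ in Theorem \ref{thm:PW} cannot be replaced by Kashiwara's modules $V(\nu)$.}
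\end{ex}

\section{Tensor products of extremal weight modules}
\subsection{}
Let $\Lambda$ be dominant and let $\mu\in P$. Put
\[
X=V(\Lambda)\otimes\V(\mu),\qquad M=V(\Lambda)\otimes\Delta(\mu)\subset X.
\]

\begin{lem}\label{lem:tensor}
For $N\in\Q$, we have an isomorphism $X/X^{>N}\simeq\D(\tau_NM)$, which is compatible with the maps from $M$.
\end{lem}
\pf Let $Y\in\cC_N$, and let $Y'$ be the span of the homogeneous linear maps $V(\Lambda)\to Y$ of all degrees. We give $Y'$ the $U$-module structure for which the evaluation $V(\Lambda)\otimes Y'\to Y$ is $U$-linear.

For each $i$, the module $V(\Lambda)$ is a sum of finite dimensional $U_i$-submodules $V'$. Restriction to these submodules separates the elements of $Y'$, and each $\Hom_K(V',Y)$ is locally finite over $U_i$. Thus $Y'$ is residually finite over $U_i$. By Proposition \ref{prop:D} (1),
\begin{align*}
\Hom_U(X,Y)&=\Hom_U(\D\Delta(\mu),Y')=\Hom_A(\Delta(\mu),Y')\\
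&=\Hom_A(M,Y)=\Hom_A(\tau_NM,Y)=\Hom_U(\D(\tau_NM),Y).
\end{align*}
In the third equality we used that $A$ and the $q^h$ generate a Hopf subalgebra of $U$ with bijective antipode. So the two modules represent the same functor $\Hom_A(M,\cdot)$ on $\cC_N$. \qed\vskip 2mm

This leads to the following Littlewood-Richardson rule.

\begin{thm}\label{thm:LR}
Let $\Lambda$ be dominant, let $\mu\in P$, and put $X=V(\Lambda)\otimes\V(\mu)$. Then $\bigcap_NX^{>N}=0$, and for $N\in\Q$ we have
\[
X^{\geq N}/X^{>N}\simeq\bigoplus_{|\nu|^2=N}\V(\nu)^{\oplus m^\nu_{\Lambda,\mu}},
\]
where $m^\nu_{\Lambda,\mu}$ is given by \eqref{eq:mult}. In particular, if $\Lambda'$ is dominant, the multiplicity of $\V(\nu)$ in $V(\Lambda)\otimes V(-\Lambda')$ is
\[
\sum_{w\in W}(-1)^{\ell(w)}\,\sk(w\Lambda-\beta_w-\Lambda',\nu).
\]
\end{thm}
\pf We apply $\D$ to $0\to\gr_NM\to\tau_NM\to\tau_{<N}M\to0$. By \ref{ss:flag} and Proposition \ref{prop:D} (3), the result is exact. So Lemma \ref{lem:tensor} gives $X^{\geq N}/X^{>N}\simeq\D(\gr_NM)$. The decomposition now follows from Proposition \ref{prop:tensorflag} and \eqref{eq:identify}. For the last formula, note that $\Delta(-\Lambda')$ is one dimensional by \eqref{eq:string}.

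Let $x\in X$ be a non-zero vector of weight $\eta$. In the notation of \ref{ss:limit}, $x$ lies in $V(\Lambda)\otimes\Delta(\mu)^{(k)}$ for some $k$. We have $\Delta(\mu)^{(k)}\simeq\Delta(w\mu)$ for some $w\in W$. By Lemma \ref{lem:Di} (2) and Proposition \ref{prop:D} (1), the inclusion of this submodule in $\V(\mu)$ extends to an isomorphism $\V(w\mu)\simeq\V(\mu)$. Replacing $\mu$ by $w\mu$, we may assume that $x\in M$.

Choose $N$ larger than all norms on the finite set $[\eta,\Lambda+\mu]$. Then $x$ has a non-zero image in $\tau_NM$. Since $\tau_NM$ has a standard flag, it embeds in $\D(\tau_NM)\simeq X/X^{>N}$. Hence $x\notin X^{>N}$. \qed\vskip 2mm

The involution of $U$ given by $e_i\leftrightarrow f_i$ and $q^h\mapsto q^{-h}$ reverses the coproduct. Twisting by it gives the corresponding theorem for $\V(\mu)\otimes V(-\Lambda)$.

\subsection{}
It remains to show that the layers in Theorem \ref{thm:PW} account for all of $\tU$. Clearly $\bigcup_N\tU^{\geq N}=\tU$.

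\begin{cor}\label{cor:separated}
We have $\bigcap_N\tU^{>N}=0$.
\end{cor}
\pf Let $u\in Ua_\lambda$ be non-zero. There are dominant weights $\Lambda,\Lambda'$ with $\Lambda-\Lambda'=\lambda$ such that $u(v_\Lambda\otimes v_{-\Lambda'})\neq0$ in $X=V(\Lambda)\otimes V(-\Lambda')$ \cite[23.3 and 25.2]{Lu}. By Theorem \ref{thm:LR}, this vector lies outside $X^{>N}=\tU^{>N}X$ for some $N$. Hence $u\notin\tU^{>N}$. \qed\vskip 2mm

The filtrations of \cite{Lu} and \cite{BN} are compatible with the global crystal base. Our argument passes through $q=1$ and gives no information at $q=0$, so it leaves the following question open.

\begin{ques}
When $\g$ is of indefinite type, is $\tU^{>N}$ spanned by a subset of the global crystal base of $\tU_q(\g)$?
\end{ques}

\end{document}
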